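\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}

\title{On the kinetic limit of a coalescing particle:\\ a proof by stretching the obstacle configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nota and Vel\'azquez on the kinetic limit of the \textit{coalescing tagged particle} (CTP) model. We obtain the obstacles for all volume fractions $\phi$ by stretching one Poisson configuration along the direction of motion. For small $\phi$ the particle then visits exactly the same states as a jump process which does not depend on $\phi$ and whose law solves the kinetic equation. The convergence holds in total variation, and the obstacle volumes need only a finite mean instead of a moment of order $\gamma>2$. Under the same assumption, which is necessary, a volume balance shows that the model is globally well posed for small positive $\phi$. This was known for bounded volumes.
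\end{abstract}

\tableofcontents

\section{Introduction}

We study a spherical particle which travels at constant velocity through a random field of spherical obstacles in $\R^3$ and absorbs every obstacle it touches. Each absorption conserves volume and centre of mass. This is the CTP model of Nota and Vel\'azquez \cite{NV}. They proved that the law of the particle converges to the solution of a linear kinetic equation when the volume fraction $\phi$ of the obstacles tends to zero. Our purpose is to give a short proof of their theorem.

\bigskip

The model originates in Smoluchowski's work on coagulation in a shear flow \cite{Sm}. It keeps one moving particle and freezes the others, as the Lorentz gas does for hard spheres. Its particular difficulty is that the particle grows. One collision may set off an instantaneous cascade of further collisions, and the free flights become shorter as the cross section increases.

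\bigskip

Let $Y$ be the rescaled displacement of the particle from uniform motion, $V$ its rescaled volume, $U>0$ its rescaled speed, and $G$ the law of the rescaled volume $v$ of an obstacle. Write $R$ and $r$ for the radii of balls of volumes $V$ and $v$. The limit law $f(t)$ of $(Y,V)$ satisfies
\begin{equation}\label{eq:kin}
\frac{d}{dt}\int\psi\,df(t)=\int\C[\psi]\,df(t)
\end{equation}
for test functions $\psi$, where
\begin{equation}\label{eq:C}
\begin{split}
\C[\psi](Y,V)=U\int G(dv)\int_0^{\pi/2}\!d\theta&\int_0^{2\pi}\!d\varphi\,(R+r)^2\sin\theta\cos\theta\\
&\times\Big[\psi\Big(Y+\frac{v}{V+v}(R+r)\,n,\,V+v\Big)-\psi(Y,V)\Big]
\end{split}
\end{equation}
and $n=(\cos\theta,\sin\theta\cos\varphi,\sin\theta\sin\varphi)$. In \cite{NV} this is proved when $G$ has a moment of order $\gamma>2$, and it is suggested that $\gamma>1$ might suffice. We assume only
\begin{equation}\label{eq:m}
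m:=\int v\,G(dv)<\infty .
\end{equation}

The proof rests on the fact that the direction of motion never changes. Describe an obstacle by its volume $v$, its transversal position $b\in\R^2$ and the time $s$ at which it passes the particle. The points $(s,b,v)$ form a Poisson process whose law does not depend on $\phi$, so we may use the same points for all $\phi$. A given obstacle stays near the particle for a time of order $\phi$. For small $\phi$, the finitely many obstacles that matter therefore pass one at a time. The outcome of such a passage depends on $(b,v)$ but not on $\phi$, and it is exactly the jump in \eqref{eq:C}.

It remains to exclude runaway growth. A particle that has reached radius $R$ has collected its volume from a ball of radius $8R+O(1)$. If the obstacles fill less than a fraction $8^{-3}$ of space, this is impossible for large $R$. The same observation proves global well-posedness for small positive $\phi$.

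\bigskip

The proof in \cite{NV} divides time into short intervals, builds a set of good configurations inductively over these intervals and estimates its probability. It then compares Gallavotti's expansion \cite{G} with the Duhamel series of the adjoint equation. Well-posedness is obtained there by a separate analysis of the cascades and of the free flights. We need none of these steps. We do borrow the observation that the centre of the particle moves by at most a constant times the growth of its radius. It appears for binary collisions in \cite[Lemma A.2]{NV}, and we prove the general case in Lemma \ref{lem:shift}.

\bigskip

Two ideas from the theory of the Lorentz gas, whose Boltzmann--Grad limit goes back to \cite{G,Sp,BBS}, are close to our argument. Marklof and Str\"ombergsson \cite{MS} rescale the scatterer configuration by the mean free path along the direction of travel and by the scatterer radius across it. Our stretching is this rescaling. For the Lorentz gas it has to be renewed after every collision, while here one linear map serves for the whole trajectory. Lutsko and T\'oth \cite{LT} realize the mechanical motion and the limiting Markov process on one probability space, by a different construction. Driving a jump process by a Poisson point process is standard. Condition \eqref{eq:m} is also the one under which the Boolean model has a subcritical phase \cite{Go}, and explosion in another mass-preserving aggregation model is studied in \cite{CPZ}. We use no result from these papers.

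\bigskip

The paper is organized as follows. Section \ref{sec:model} defines the model and states the results. Section \ref{sec:limit} proves convergence to a jump process. Section \ref{sec:eq} identifies the law of this process as the unique solution of \eqref{eq:kin}. Section \ref{sec:wp} proves global well-posedness of the particle system. The only probabilistic tools are the strong law of large numbers, the elementary properties of Poisson processes and the Mecke equation \cite{LP}.

\section{The particle model and main results}\label{sec:model}

\subsection{The CTP model}

In \cite{NV} the centres of the obstacles form a Poisson process of intensity one, their volumes are $\phi v_k$ with $v_k$ independent of law $G$, and the particle has velocity $U\phi^{-2/3}e_1$. As there, we take $\phi^{1/3}$ as the unit of length. The configuration $\omega=\{(x_k,v_k)\}$ is then a Poisson process of intensity $\phi\,dx\,G(dv)$, and the velocity is $(U/\phi)e_1$. Obstacles of volume zero have no effect. We discard them and regard $G$ as a measure of mass at most one on $(0,\infty)$. We write $R=(3V/4\pi)^{1/3}$, and likewise $R',R_0,r,r_k$ for the radii corresponding to $V',V_0,v,v_k$.

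We work in the frame moving with velocity $(U/\phi)e_1$. The state of the particle is its centre and volume, $z=(Y,V)\in E:=\R^3\times[0,\infty)$. The centre of obstacle $k$ at time $t$ is
\[
y_k(t)=x_k-\frac{Ut}{\phi}\,e_1 ,
\]
and the obstacle \emph{touches} the particle if $|y_k(t)-Y|\le R+r_k$. The state is constant as long as no obstacle touches. As soon as the set $I$ of touching obstacles is nonempty, these obstacles are removed and the state becomes
\begin{equation}\label{eq:merge}
V'=V+\sum_{k\in I}v_k,\qquad Y'=\frac1{V'}\Big(VY+\sum_{k\in I}v_ky_k\Big).
\end{equation}
We call this a \emph{merging step}. If the new particle touches further obstacles, another step follows at the same instant, and so on.

The dynamics started from $z_0=(Y_0,V_0)$ is \emph{well defined on $[0,T]$} if finitely many steps occur in $[0,T]$, each with a finite set $I$. We then write $Z_\phi(t)$ for the state after all steps up to and including time $t\le T$.

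\subsection{Kinematics of collisions}

\begin{lemma}\label{lem:shift}
A merging step with finitely many touching balls satisfies
\begin{equation}\label{eq:shift}
|Y'-Y|\le 6(R'-R).
\end{equation}
If finitely many such steps lead from $(Y_0,V_0)$ to $(Y,V)$, then the centre $y_k$ of each absorbed ball, at the moment of its absorption, satisfies $|y_k|\le |Y_0|+8R$.
\end{lemma}

\begin{proof}
In one step $|y_k-Y|\le R+r_k\le 2R'$, so
\[
|Y'-Y|\le\sum_{k\in I}\frac{v_k}{V'}\,|y_k-Y|\le 2R'\,\frac{R'^3-R^3}{R'^3}\le 6(R'-R).
\]
Now let $R$ be the final radius of a sequence of steps. Summing \eqref{eq:shift}, all successive centres of the particle lie within $6R$ of $Y_0$. Each $y_k$ lies within $2R$ of one of them.
\end{proof}

Write $x=(x_1,x^\perp)\in\R\times\R^2$. Consider a single obstacle of volume $v$ whose centre runs along the line $\R\times\{b\}$ in the direction $-e_1$, past a particle in the state $z=(Y,V)$. It hits the particle if and only if $|b-Y^\perp|\le R+r$. In that case its centre at first contact is $Y+(R+r)n$, where $n$ is the unit vector with $n_1\ge0$ and $(R+r)n^\perp=b-Y^\perp$. The state after the passage is therefore
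\begin{equation}\label{eq:Gamma}
\Gamma(z;b,v)=
\begin{cases}
\big(Y+\frac{v}{V+v}(R+r)\,n,\;V+v\big)&\text{if }|b-Y^\perp|\le R+r,\\
z&\text{otherwise},
\end{cases}
\end{equation}
whatever the speed of the obstacle. With $n$ parametrized as in \eqref{eq:C} we have $db=(R+r)^2\sin\theta\cos\theta\,d\theta\,d\varphi$. Hence
\begin{equation}\label{eq:CGamma}
\C[\psi](z)=U\int G(dv)\int_{\R^2}db\,\big[\psi(\Gamma(z;b,v))-\psi(z)\big].
\end{equation}

\subsection{Main results}

Let $f_0$ be a probability measure on $E$, and let $z_0$ have law $f_0$ and be independent of the obstacles. For Borel sets $A\subset E$ put
\[
f_\phi(t)(A)=\PP\big(Z_\phi(t)\text{ is defined and belongs to }A\big).
\]
We write $\langle\mu,\psi\rangle=\int\psi\,d\mu$, and use the notion of solution of \cite[Definition 2.2]{NV}.

\begin{definition}\label{def:weak}
A family $(f(t))_{t\in[0,T]}$ of nonnegative Radon measures on $E$ is a weak solution of \eqref{eq:kin} with initial datum $f_0$ if $t\mapsto\langle f(t),\psi\rangle$ is continuous for every $\psi\in C_c(E)$, and
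\begin{equation}\label{eq:weak}
-\int_0^T\big\langle f(t),\,\partial_t\Psi(\cdot,t)+\C[\Psi(\cdot,t)]\big\rangle\,dt=\langle f_0,\Psi(\cdot,0)\rangle
\end{equation}
for every $\Psi\in C^1_c(E\times[0,T))$.
\end{definition}

The first result is the kinetic limit.

\begin{theorem}\label{th:1}
Assume \eqref{eq:m}. For every probability measure $f_0$ on $E$ and every $T>0$, equation \eqref{eq:kin} has exactly one weak solution $f$ with initial datum $f_0$, and
\[
\lim_{\phi\to0}\ \sup_{t\in[0,T]}\ \sup_{A\subset E\text{ Borel}}\big|f_\phi(t)(A)-f(t)(A)\big|=0 .
\]
\end{theorem}

The second result concerns a fixed volume fraction.

\begin{theorem}\label{th:2}
Assume $512\,\phi m<1$. For almost every configuration, the CTP dynamics is well defined on $[0,T]$ for all $T>0$ and all initial states.
\end{theorem}

\begin{remark}
Theorem \ref{th:1} contains \cite[Theorem 2.4]{NV}, where a moment of order $\gamma>2$ is assumed and $A$ is fixed. Theorem \ref{th:2} contains \cite[Theorem 2.6]{NV}, where $G$ is supported in some $[0,v_*]$, so that $m\le v_*$.

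Condition \eqref{eq:m} cannot be weakened. The number of obstacles with $v_k\ge1$ that contain the point $Y_0$ is Poisson with mean $\phi\int_{[1,\infty)}v\,G(dv)$. If $m=\infty$ it is almost surely infinite, and already the first merging step is undefined.
\end{remark}

\section{Proof of the kinetic limit (Theorem \ref{th:1})}\label{sec:limit}

\subsection{The coupling and the good configurations}

Let $\eta=\{(s_k,b_k,v_k)\}$ be a Poisson process on $\R\times\R^2\times(0,\infty)$ of intensity $\nu=U\,ds\,db\,G(dv)$, independent of $z_0$. For $\phi>0$ set
\[
x_k^\phi=\Big(\frac{Us_k}{\phi},\,b_k\Big),\qquad \omega_\phi=\{(x_k^\phi,v_k)\}.
\]
This change of variables turns $\nu$ into $\phi\,dx\,G(dv)$, so $\omega_\phi$ has the law required by the model. From now on $Z_\phi$ is the CTP dynamics in $\omega_\phi$. The centres of the obstacles in the moving frame are
\begin{equation}\label{eq:y}
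y_k(t)=\Big(\frac{U(s_k-t)}{\phi},\,b_k\Big).
\end{equation}

Call a configuration $\{(x_k,v_k)\}$ \emph{dilute} if every bounded set contains finitely many centres and
\[
\limsup_{\rho\to\infty}\frac{M(\rho)}{\rho^3}<8^{-3},\qquad\text{where } M(\rho)=\sum_{|x_k|\le\rho}r_k^3 .
\]
Fix $\phi_0>0$ with $512\,\phi_0m<1$. Call $\eta$ \emph{good} if $\omega_{\phi_0}$ is dilute and the times $s_k$ are distinct and nonzero.

\begin{lemma}\label{lem:good}
If $512\,\phi m<1$, then $\omega_\phi$ is almost surely dilute. Moreover $\eta$ is almost surely good, and any fixed $t$ is almost surely none of the $s_k$.
\end{lemma}

\begin{proof}
The centres form a Poisson process of finite intensity. The total volumes of the obstacles centred in consecutive spherical shells of volume one are independent and identically distributed, with mean $\phi m$. Since $M$ is monotone, the strong law of large numbers gives $M(\rho)/\rho^3\to\phi m$. Finally, for each integer $N$, the times $s_k$ with $|b_k|\le N$ form a homogeneous Poisson process on $\R$. They are thus almost surely distinct and different from any fixed $t$.
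\end{proof}

The following volume balance is our only a priori estimate.

\begin{lemma}\label{lem:balance}
Let $\{(x_k,v_k)\}$ be dilute and $L,R_0\ge0$. For a finite set $J$ of indices put $R_J=(R_0^3+\sum_{k\in J}r_k^3)^{1/3}$. Only finitely many finite sets $J$ satisfy
\begin{equation}\label{eq:J}
|x_k|\le L+8R_J\quad\text{for all }k\in J .
\end{equation}
In particular, only finitely many obstacles satisfy $|x_k|\le L+r_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:J}, $R_J^3\le R_0^3+M(L+8R_J)$. By diluteness there is $R_*$ such that $R_0^3+M(L+8R)<R^3$ for all $R>R_*$. Hence $R_J\le R_*$, and $J$ is a subset of the finite set $\{k:|x_k|\le L+8R_*\}$. For the last claim take $J=\{k\}$.
\end{proof}

\subsection{The limit process}

Let $\eta$ be good. We define a right-continuous path $Z(t)=(Y(t),V(t))$ with $Z(0)=z_0$ by letting each obstacle pass instantaneously at its time $s_k$. Precisely, if $Z$ has arrived at $z=(Y,V)$ at time $\tau$, it stays there until the smallest $s_k>\tau$ with $|b_k-Y^\perp|\le R+r_k$, and then jumps to $\Gamma(z;b_k,v_k)$. If there is no such $s_k$, it stays at $z$ forever.

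The candidates with $s_k\le T$ satisfy
\begin{equation}\label{eq:cand}
|x_k^{\phi_0}|\le UT/\phi_0+|Y|+R+r_k .
\end{equation}
By Lemma \ref{lem:balance} they are finite in number, so each jump is well defined.

\begin{lemma}\label{lem:finite}
For good $\eta$, the path $Z$ has finitely many jumps in every interval $[0,T]$.
\end{lemma}

\begin{proof}
Suppose that $n$ jumps occur in $[0,T]$, and let $J_n$ be the set of the $n$ obstacles responsible for the first $n$ jumps. The radius after these jumps is $R_{J_n}$. The jump caused by obstacle $k$ is a merging step with a touching ball whose centre lies on $\R\times\{b_k\}$. Lemma \ref{lem:shift} therefore gives
\[
|x_k^{\phi_0}|\le UT/\phi_0+|b_k|\le UT/\phi_0+|Y_0|+8R_{J_n}\qquad(k\in J_n).
\]
The sets $J_n$ are distinct, so $n$ is bounded by Lemma \ref{lem:balance}.
\end{proof}

Thus $Z$ is defined for all times, and
\begin{equation}\label{eq:rule}
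Z(s_k)=\Gamma(Z(s_k-);b_k,v_k)\qquad\text{whenever }s_k>0 .
\end{equation}

\subsection{From the particle system to the limit process}

\begin{proposition}\label{prop:same}
Let $\eta$ be good, $z_0\in E$ and $T>0$. There are a finite set $S\subset\{s_k\}$ and constants $C,\phi_1>0$ such that, for all $\phi\le\phi_1$, the CTP dynamics in $\omega_\phi$ is well defined on $[0,T]$ and
\[
Z_\phi(t)=Z(t)\qquad\text{for all }t\in[0,T]\text{ with }\dist(t,S)>C\phi .
\]
\end{proposition}

\begin{proof}
Enlarging $T$, we may assume that it is none of the $s_k$. By Lemma \ref{lem:finite} there is $K$ with $|Y(t)|+R(t)<K$ along the path $Z$ on $[0,T]$. Call a state $(Y,V)$ \emph{confined} if $|Y|+R<K$. The set
\[
P=\{k:\ |x_k^{\phi_0}|\le UT/\phi_0+K+r_k\}
\]
is finite by Lemma \ref{lem:balance}. By \eqref{eq:cand} it contains every obstacle that makes $Z$ jump in $[0,T]$. Put $S=\{s_k:k\in P\}$ and $C=(K+\max_{k\in P}r_k)/U$, with $\max\emptyset=0$.

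Let $\phi\le\phi_0$, and suppose that obstacle $k$ touches a confined particle at a time $t\in[0,T]$. By \eqref{eq:y},
\[
\big|\big(U(s_k-t)/\phi,\,b_k\big)\big|<K+r_k .
\]
This inequality remains true with $\phi_0$ in place of $\phi$, so $k\in P$. It also gives $|s_k-t|<C\phi$. We have shown:
\begin{quote}
$(*)$ During $[0,T]$, a confined particle can be touched by obstacle $k$ only if $k\in P$, and only in the interior of the window $W_k=[s_k-C\phi,\,s_k+C\phi]$.
\end{quote}

Choose $\phi_1\le\phi_0$ so small that, for $\phi\le\phi_1$, the windows $W_k$, $k\in P$, are disjoint and contain neither $0$ nor $T$. Outside the windows, neither $Z$ nor a confined CTP particle changes its state. Both start from $z_0$, and we go through the windows in $(0,T)$ in increasing order.

Suppose that the CTP particle has been confined so far and enters $W_k$ in the same state $z$ as $Z$. By $(*)$, obstacle $k$ is still present, and no other obstacle touches a confined particle during $W_k$. During $W_k$ the first coordinate of $y_k(t)$ decreases from $UC$ to $-UC$, and $UC\ge K+r_k$. The obstacle thus makes a complete passage, which takes the particle to $\Gamma(z;b_k,v_k)$. By \eqref{eq:rule} this state is $Z(s_k)$. It is therefore confined, and by $(*)$ no further merging step occurs in $W_k$. Hence $Z_\phi=Z$ at the end of $W_k$, which completes the induction.
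\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{th:1}}

Let $f(t)$ be the law of $Z(t)$. We show in Theorem \ref{th:eq} that $f$ is the unique weak solution with initial datum $f_0$. For every Borel set $A$,
\[
\big|f_\phi(t)(A)-f(t)(A)\big|\le p_\phi(t):=\PP\big(Z_\phi(t)\text{ is undefined or differs from }Z(t)\big).
\]
Let $\phi_n\to0$ and $t_n\to t$ in $[0,T]$. Almost surely $\eta$ is good and $t$ is none of the $s_k$, so that $\dist(t,S)>0$. Proposition \ref{prop:same} then gives $Z_{\phi_n}(t_n)=Z(t_n)$ for all large $n$. By dominated convergence, $p_{\phi_n}(t_n)\to0$. Since $[0,T]$ is compact, it follows that $\sup_{t\le T}p_\phi(t)\to0$ as $\phi\to0$.\qed

\section{Well-posedness of the limit kinetic equation}\label{sec:eq}

\begin{theorem}\label{th:eq}
Assume \eqref{eq:m}. The law $f(t)$ of $Z(t)$ is continuous in $t$ in total variation, and it is the unique weak solution of \eqref{eq:kin} with initial datum $f_0$.
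\end{theorem}

\begin{proof}
The sets $O_N=\{(Y,V):|Y|+6R<N\}$ are bounded, are relatively open in $E$, and increase to $E$. By \eqref{eq:shift} the quantity $|Y|+6R$ cannot decrease under $\Gamma$, so no jump enters $O_N$ from outside. If $\psi$ is bounded and vanishes outside $O_N$, we thus have
\begin{equation}\label{eq:bound}
U\int G(dv)\int_{\R^2}db\,\big|\psi(\Gamma(z;b,v))-\psi(z)\big|\le\Lambda_N\|\psi\|_\infty\mathbf 1_{O_N}(z),
\end{equation}
where $\Lambda_N=2\pi U\int(N+r)^2G(dv)<\infty$. Together with dominated convergence in \eqref{eq:C}, this shows that $\C$ maps $C_c(E)$ into itself.

\medskip
\emph{Existence.} A fixed $t$ is almost surely not a jump time of $Z$. So $\PP(Z(t')\ne Z(t))\to0$ as $t'\to t$, which is the asserted continuity. Let $\Psi\in C_c^1(E\times[0,T))$. For $p=(s,b,v)$ put
\[
F(p,\eta)=\mathbf 1_{\{0<s\le T\}}\big[\Psi(\Gamma(Z(s-);b,v),s)-\Psi(Z(s-),s)\big].
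\]
By Lemma \ref{lem:finite} and \eqref{eq:rule},
\begin{equation}\label{eq:path}
-\Psi(z_0,0)=\int_0^T\partial_t\Psi(Z(t),t)\,dt+\sum_{p\in\eta}F(p,\eta).
\end{equation}
The Mecke equation \cite[Theorem 4.1]{LP} states that a Poisson process $\eta$ of $\sigma$-finite intensity $\nu$ satisfies
\[
\EE\sum_{p\in\eta}F(p,\eta)=\int\EE\,F(p,\eta\cup\{p\})\,\nu(dp)
\]
for every measurable $F\ge0$. It extends to signed $F$ when the right side is finite for $|F|$. We apply it conditionally on $z_0$. Since $Z(s-)$ depends only on $z_0$ and on the points with times in $(0,s)$, adding $p$ to $\eta$ does not change $F$. Integrability follows from \eqref{eq:bound}. By \eqref{eq:CGamma}, the sum in \eqref{eq:path} therefore has expectation
\[
\int_0^T\EE\,\C[\Psi(\cdot,s)](Z(s-))\,ds=\int_0^T\big\langle f(s),\C[\Psi(\cdot,s)]\big\rangle\,ds .
\]
Taking expectations in \eqref{eq:path} gives \eqref{eq:weak}.

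\medskip
\emph{Uniqueness.} Let $g$ be the difference of two weak solutions with the same datum. Testing \eqref{eq:weak} with products $a(t)\psi(z)$ and using continuity in $t$, we obtain
\[
\langle g(t),\psi\rangle=\int_0^t\langle g(s),\C[\psi]\rangle\,ds\qquad(\psi\in C^1_c(E),\ t\in[0,T]).
\]
The total variation of $g(t)$ on $O_N$ is
\[
u(t)=\sup\{\langle g(t),\psi\rangle:\ \psi\in C^1_c(O_N),\ |\psi|\le1\}.
\]
This function is lower semicontinuous. It is bounded on $[0,T]$, because both solutions are continuous when tested against a function $\chi\in C_c(E)$ with $\chi\ge\mathbf 1_{O_N}$. By \eqref{eq:bound}, $u(t)\le\Lambda_N\int_0^tu(s)\,ds$, and Gronwall's lemma gives $u=0$. As $N$ is arbitrary, $g=0$.
\end{proof}

\section{Global well-posedness for the CTP model (Theorem \ref{th:2})}\label{sec:wp}

\begin{proof}[Proof of Theorem \ref{th:2}]
By Lemma \ref{lem:good} we may assume that the configuration is dilute. Fix $z_0$ and $T$. An obstacle that touches a particle in the state $(Y,V)$ at a time $t\le T$ satisfies
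\[
|x_k|\le UT/\phi+|Y|+R+r_k .
\]
By Lemma \ref{lem:balance} there are finitely many such obstacles. So from any state, either no further contact occurs up to time $T$, or there is a first one and it involves finitely many obstacles. The merging steps can thus be carried out one after another.

Suppose that $n$ steps occur in $[0,T]$, and let $J_n$ be the set of obstacles absorbed in the first $n$ steps. The radius after these steps is $R_{J_n}$, and Lemma \ref{lem:shift} gives
\[
|x_k|\le UT/\phi+|Y_0|+8R_{J_n}\qquad(k\in J_n).
\]
The sets $J_n$ are strictly increasing, so $n$ is bounded by Lemma \ref{lem:balance}.
\end{proof}

\begin{remark}
This proof is deterministic. It applies to every dilute configuration, whether or not it is a sample of a Poisson process. We have not tried to optimize the constant $512$.
\end{remark}

\end{document}
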